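\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.0in]{geometry}
\usepackage{hyperref}

\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\scal}{\operatorname{scal}}
\newcommand{\Ext}{\bigwedge\nolimits}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\RR}{\mathfrak{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Kmin}{K_{\min}}
\newcommand{\Kmax}{K_{\max}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand*{\themaintheorem}{\Alph{maintheorem}}
\newtheorem*{corollary*}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\renewcommand{\labelenumi}{(\alph{enumi})}
\numberwithin{equation}{section}

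\title[The Bochner technique for pinched manifolds]{The Bochner technique for manifolds with pinched sectional curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the curvature term in the Bochner formula for $p$-forms is positive, in every dimension $n$ and every degree $0<p<n$, if the sectional curvatures are pointwise strictly $1/2$-pinched. This extends Berger's work on $2$-forms to all degrees with a pinching constant that is independent of the dimension. The proof rests on a general bound for the curvature term in terms of three operator norms.

Applications include eigenvalue estimates for the Hodge Laplacian and a homology sphere theorem that allows arbitrarily weak pinching.
\end{abstract}

\maketitle

\section*{Introduction}

On a Riemannian manifold of dimension $n$, the Hodge Laplacian on $p$-forms satisfies
\begin{align*}
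dd^{*}+d^{*}d=\nabla^{*}\nabla+Q_p(R),
\end{align*}
where the Weitzenb\"ock operator $Q_p(R)$ depends linearly on the curvature tensor. For $p=1$ it is the Ricci tensor, and for constant curvature $\kappa$ it is multiplication by $p(n-p)\kappa$. An old problem in the Bochner technique is to control $Q_p(R)$ by the sectional curvature.

Bochner and Yano \cite{YB} showed that $Q_p(R)$ is positive if the eigenvalues of the \emph{curvature operator} are positive and $1/2$-pinched. Berger \cite{Ber} turned to \emph{sectional curvature} and proved that $Q_2(R)$ is positive under strict $1/4$-pinching. Seaman \cite{Sea} later treated the third Betti number of pinched six-manifolds. These results leave open whether there is any $\delta<1$ such that $\delta$-pinching of the sectional curvature makes $Q_p(R)$ positive for all $n$ and $0<p<n$.

The usual way to reach all degrees passes through the curvature operator. By a theorem of D.~Meyer \cite{Mey}, it suffices that this operator be positive. Bourguignon--Karcher \cite{BK} proved that this follows from strict $\delta$-pinching with $\delta=1-\frac{3}{2\lfloor n/2\rfloor+1}$, a constant that tends to $1$ as $n\to\infty$. Petersen--Wink \cite{PW} weakened Meyer's hypothesis to positivity of the sum of the lowest $\lceil n/2\rceil$ eigenvalues.

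More recently, Ge \cite{Ge}, Li--Matinpour--Petersen \cite{LMPa} and Zhang \cite{Zha} obtained sharp estimates that compare sectional and scalar curvature. In particular, $Q_p(R)$ is positive in all degrees $0<p<n$ if $\sec>\frac{\scal}{n(n+2)}$. For $n\geq5$, Li--Matinpour--Petersen \cite{LMPb} reached the same conclusion if $\sec<\frac{\scal}{(n-1)(n-2)}$. None of these criteria covers $\delta$-pinched curvature tensors for a fixed $\delta<1$, see example \ref{CliffordExample}.

In this paper we answer the above question affirmatively. Let $\Kmin$ and $\Kmax$ denote the smallest and the largest sectional curvature at a point.

\begin{maintheorem}\label{MainPinching}
Let $(M,g)$ be a Riemannian manifold of dimension $n$ and let $1\leq p\leq n-1$. At every point
\begin{align*}
p(n-p)\left(2\Kmin-\Kmax\right)\ \leq\ Q_p(R)\ \leq\ p(n-p)\left(2\Kmax-\Kmin\right).
\end{align*}

In particular, if $\Kmin>\frac12\Kmax$, then $Q_p(R)$ is positive definite.
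\end{maintheorem}

No assumption on the sign of the curvature is needed for the two inequalities. Thus the theorem of Bochner and Yano remains true, with the same constant, when the eigenvalues of the curvature operator are replaced by the sectional curvatures.

Complex projective space shows that $1/2$ cannot be replaced by any number below $1/4$. We do not determine where in $[1/4,1/2]$ the optimal constant lies.

The topology of compact manifolds with pointwise strictly $1/4$-pinched curvature is known from the work of Micallef--Moore \cite{MM} on minimal two-spheres and of Brendle--Schoen \cite{BS} on the Ricci flow. The new content of Theorem \ref{MainPinching} is the pointwise inequality, which also controls the nonzero spectrum. The following estimate is due to Gallot--Meyer \cite{GM} if $\kappa$ is instead a lower bound for the curvature operator.

\begin{maintheorem}\label{MainEigenvalue}
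Let $(M,g)$ be a closed Riemannian manifold of dimension $n$ and let $1\leq p\leq\frac n2$.

If $2\Kmin-\Kmax\geq\kappa$ for a constant $\kappa>0$, then every eigenvalue $\mu$ of the Hodge Laplacian on forms of degree $p$ or $n-p$ satisfies
\begin{align*}
\mu\geq p(n-p+1)\kappa.
\end{align*}
\end{maintheorem}

Equality is attained on the round sphere. \vspace{2mm}

Our method also applies far below $1/4$-pinching, provided the Ricci curvature is close to the smallest value allowed by the lower sectional curvature bound. In this situation the largest eigenvalue of the curvature operator $\RR$ is decisive.

\begin{maintheorem}\label{MainSphere}
For every $\Lambda>1$ and $0<\theta<1$ there is $\eta>0$, independent of the dimension, with the following property. Let $(M,g)$ be a closed connected Riemannian manifold of dimension $n$ and let $\kappa$ be a positive function on $M$.

If
\begin{align*}
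\kappa\leq\sec\leq\Lambda\kappa,\qquad \Ric\leq(1+\eta)(n-1)\kappa,\qquad \RR\leq(1+\theta n)\kappa,
\end{align*}
then $Q_p(R)>0$ and $b_p(M)=0$ for $1\leq p\leq n-1$.

In particular, if $M$ is orientable, then it is a rational homology sphere.
\end{maintheorem}

The range of $\theta$ is optimal because of quaternionic projective space. The hypotheses do not imply positive isotropic curvature, see example \ref{BlockExample}. For $\Lambda<4$ the bound on $\RR$ is automatic, and we recover Berger's constant.

\begin{corollary*}
For every $\delta>1/4$ there is $\eta>0$, independent of the dimension, such that $Q_p(R)>0$ for $1\leq p\leq n-1$ at every point where
\begin{align*}
\Kmin\geq\delta\Kmax>0\quad\text{and}\quad\Ric\leq(1+\eta)(n-1)\Kmin.
\end{align*}
\end{corollary*}

All of these results rest on one algebraic estimate. For an algebraic curvature tensor $F$, let $u(F)$ be the operator norm of its Ricci tensor. Let $r(F)$ be the larger of the operator norms of $F$ acting on $2$-forms and on symmetric $2$-tensors, and let $s(F)^2$ be the largest eigenvalue of the symmetric tensor $\frac12\sum F_{iabc}F_{jabc}$.

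\begin{maintheorem}\label{MainEstimate}
Every algebraic curvature tensor $F$ on $\R^n$ satisfies
\begin{align*}
\|Q_p(F)\|\leq\frac{p(n-p)}{n}\left(u(F)+\frac54\,r(F)+\sqrt6\,s(F)\right)
\end{align*}
for $1\leq p\leq n-1$.
\end{maintheorem}

The standard bound is $\|Q_p(F)\|\leq p(n-p)\,r(F)$. A bound on the sectional curvature only shows that $u$, $r$ and $s$ are $O(n)$, so the factor $1/n$ in Theorem \ref{MainEstimate} is what removes the dependence on the dimension. \vspace{2mm}

To prove Theorem \ref{MainEstimate} we drop the first Bianchi identity and construct a quadratic map $F\mapsto\widetilde F$ with
\begin{align*}
\langle Q_p(F)\omega,\omega\rangle^2\leq\frac{p(n-p)}{n}\,\langle Q_p(\widetilde F)\omega,\omega\rangle
\end{align*}
for all unit $p$-forms $\omega$. Consequently, any norm $\nu$ with $\nu(\widetilde F)\leq\nu(F)^2$ controls $Q_p(F)$, in the same way that a submultiplicative matrix norm controls the spectral radius. We then show that $u+\frac54r+\sqrt6s$ is such a norm.

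The inequality uses that the anticommutator of two cubic expressions in exterior and interior multiplications has order at most four. This device is well known in the theory of fermions. It appears in the work of Bell \cite{Bel} and Erdahl \cite{Erd}. Hastings--O'Donnell \cite{HO} used it to bound random quartic Hamiltonians, and Christiansen \cite{Chr} used it to prove Hilbert--Schmidt estimates for two-body operators. The additional step here is to iterate it within the class of Weitzenb\"ock operators. To bring in sectional curvature we average Jacobi operators, as in \cite{LMPa}. \vspace{2mm}

Section \ref{SectionPreliminaries} fixes the notation and collects consequences of sectional curvature bounds. The map $F\mapsto\widetilde F$ is constructed in section \ref{SectionSquare}. Section \ref{SectionNorm} estimates $\widetilde F$ and proves Theorem \ref{MainEstimate}. Theorems \ref{MainPinching}--\ref{MainSphere} are proved in section \ref{SectionProofs}, which ends with examples.

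\section{Preliminaries}\label{SectionPreliminaries}

\subsection{Tensors}

Fix an orthonormal basis $e_1,\ldots,e_n$ of $\R^n$, $n\geq2$, with dual basis $e^1,\ldots,e^n$. Unless indicated otherwise, sums run over all repeated indices from $1$ to $n$. For matrices and other tensors, $|\cdot|^2$ is the sum of the squares of all components. On $\Ext^p=\Ext^p(\R^n)^{*}$ we use the inner product for which the forms $e^{i_1}\wedge\ldots\wedge e^{i_p}$, $i_1<\ldots<i_p$, are orthonormal. Operator norms are denoted by $\|\cdot\|$.

Let $\T$ be the space of $(0,4)$-tensors with
\begin{align*}
F_{ijkl}=-F_{jikl}=-F_{ijlk}=F_{klij}.
\end{align*}
An \emph{algebraic curvature tensor} is an element $R\in\T$ that satisfies the first Bianchi identity, which we write as
\begin{align}\label{Bianchi}
R_{ijkl}-R_{ilkj}=R_{ikjl}.
\end{align}
Its sectional curvatures on coordinate planes are $K_{ij}=R_{ijij}$. The tensor of constant curvature $1$ is $I_{ijkl}=\delta_{ik}\delta_{jl}-\delta_{il}\delta_{jk}$.

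To $F\in\T$ we associate the symmetric matrices
\begin{align*}
(\rho_F)_{ik}=\sum F_{ijkj},\qquad(\sigma_F)_{ik}=\frac12\sum F_{iabc}F_{kabc}.
\end{align*}
For $v\in\R^n$ the contraction $(\iota_vF)_{jkl}=\sum v_iF_{ijkl}$ satisfies
\begin{align}\label{Contraction}
|\iota_vF|^2=2\langle\sigma_Fv,v\rangle.
\end{align}
We also need three self-adjoint operators. The first acts on skew-symmetric matrices $\alpha$, the other two act on all matrices $x$:
\begin{align*}
(\RR_F\alpha)_{ij}=\frac12\sum F_{ijkl}\alpha_{kl},\qquad(\Phi_Fx)_{ik}=\sum F_{ijkl}x_{lj},\qquad P_Fx=\frac12(\rho_Fx+x\rho_F).
\end{align*}
The operators $\Phi_F$ and $P_F$ commute with transposition, so they preserve the spaces of symmetric and of skew-symmetric matrices. We omit the subscript when the tensor is clear from the context.

\begin{definition}
For $F\in\T$ set
\begin{align*}
u(F)=\|\rho_F\|,\qquad r(F)=\max\{\|\RR_F\|,\|\Phi_F\|\},\qquad s(F)=\|\sigma_F\|^{1/2}.
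\end{align*}
\end{definition}

For an algebraic curvature tensor, \eqref{Bianchi} implies that
\begin{align}\label{PhiOnSkew}
\Phi\alpha=-\RR\alpha\quad\text{for skew-symmetric }\alpha.
\end{align}
Hence this definition agrees with the one in the introduction.

\subsection{The Weitzenb\"ock operator}

Let $\eps_i$ be exterior multiplication by $e^i$ and let $\iota_i$ be its adjoint, the contraction with $e_i$. The $\eps_i$ anticommute with each other, so do the $\iota_i$, and $\iota_i\eps_j+\eps_j\iota_i=\delta_{ij}$. Every $\omega\in\Ext^p$ satisfies
\begin{align}\label{Counting}
\sum_i|\iota_i\omega|^2=p|\omega|^2,\qquad\sum_i|\eps_i\omega|^2=(n-p)|\omega|^2.
\end{align}

For $F\in\T$ define the self-adjoint operator
\begin{align}\label{DefinitionQ}
Q(F)=\sum\rho_{ik}\,\eps_i\iota_k-\frac12\sum F_{ijkl}\,\eps_i\eps_j\iota_l\iota_k
\end{align}
and let $Q_p(F)$ be its restriction to $\Ext^p$. For the curvature tensor of a Riemannian manifold this is the Weitzenb\"ock operator, see for example \cite[Section 2.1]{Zha}. For general $F\in\T$, formula \eqref{DefinitionQ} is our definition. We have $Q_1(F)=\rho_F$ and
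\begin{align*}
Q_p(I)=(n-1)p-p(p-1)=p(n-p).
\end{align*}

If $\omega=\frac12\sum\alpha_{kl}\,e^k\wedge e^l$ with $\alpha$ skew-symmetric, then $\iota_k\omega=\sum\alpha_{kl}e^l$ and $\iota_l\iota_k\omega=\alpha_{kl}$. Therefore
\begin{align}\label{QOnTwoForms}
\langle Q(F)\omega,\omega\rangle=\langle\rho\alpha,\alpha\rangle-\langle\RR\alpha,\alpha\rangle.
\end{align}

\subsection{Sectional curvature bounds}

Let $R$ be an algebraic curvature tensor. The first lemma is the classical estimate for the curvature operator, cf.\ \cite{BK}.

\begin{lemma}\label{OperatorBound}
If $a\leq\sec\leq b$, then
\begin{align*}
a-\frac{n-2}{3}(b-a)\leq\RR\leq b+\frac{n-2}{3}(b-a).
\end{align*}
\end{lemma}
\begin{proof}
In a suitable orthonormal basis a unit $2$-form is $\sum_{i=1}^mc_i\,e^{2i-1}\wedge e^{2i}$ with $m=\lfloor n/2\rfloor$ and $\sum c_i^2=1$. On this form the quadratic form of $\RR$ has the value
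\begin{align*}
\sum_ic_i^2K_{2i-1,2i}+\sum_{i\neq j}c_ic_jR_{2i-1,2i,2j-1,2j}.
\end{align*}
Berger's inequality \cite{Ber} states that $|R_{ijkl}|\leq\frac23(b-a)$ for distinct $i,j,k,l$. Since $\sum_{i\neq j}|c_ic_j|\leq m-1\leq\frac{n-2}{2}$, the claim follows.
\end{proof}

Define the Jacobi operator by $\langle\mathcal J_yv,w\rangle=R(v,y,w,y)$. In the next lemma $y$ is a standard Gaussian vector in $\R^n$, so that
\begin{align*}
\E[y_ay_by_cy_d]=\delta_{ab}\delta_{cd}+\delta_{ac}\delta_{bd}+\delta_{ad}\delta_{bc}.
\end{align*}

\begin{lemma}\label{Averages}
For every $v\in\R^n$ and every skew-symmetric matrix $\alpha$ we have
\begin{align*}
\E\,|\mathcal J_yv|^2&=\langle(\rho^2+3\sigma)v,v\rangle,\\
\E\,R(y,\alpha y,y,\alpha y)&=\langle(3\RR+P)\alpha,\alpha\rangle.
\end{align*}
\end{lemma}
\begin{proof}
Let $w=\iota_vR$. Then $(\mathcal J_yv)_k=\sum w_{akb}y_ay_b$ and hence
\begin{align*}
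\E\,|\mathcal J_yv|^2=|\rho v|^2+|w|^2+\sum w_{akb}w_{bka}.
\end{align*}
By \eqref{Bianchi} we have $w_{akb}-w_{bka}=w_{kab}$. Squaring and summing shows that the last term is $\frac12|w|^2$. The first formula now follows from \eqref{Contraction}. For the second formula,
\begin{align*}
\E\,R(y,\alpha y,y,\alpha y)&=\sum R_{aibj}\left(\alpha_{ia}\alpha_{jb}+\delta_{ab}(\alpha\alpha^{T})_{ij}+\alpha_{ib}\alpha_{ja}\right)\\
&=2\langle\RR\alpha,\alpha\rangle+\langle P\alpha,\alpha\rangle-\langle\Phi\alpha,\alpha\rangle,
\end{align*}
and we apply \eqref{PhiOnSkew}.
\end{proof}

If $x$ is a symmetric matrix with eigenvalues $x_i$, then in an orthonormal eigenbasis
\begin{align}\label{OnSymmetric}
\langle\Phi x,x\rangle=\sum_{i\neq j}K_{ij}x_ix_j,\qquad\langle Px,x\rangle=\sum_{i\neq j}K_{ij}x_i^2.
\end{align}

\begin{proposition}\label{TwoSidedBounds}
If $|\sec|\leq1$, then
\begin{enumerate}
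\item $\|\rho\|\leq n-1$ and $\|\RR\|\leq\frac{2n-1}{3}$,
\item $\rho^2+3\sigma\leq(n+2)(n-1)$,
\item $\|P-\Phi\|\leq n$.
\end{enumerate}
\end{proposition}
\begin{proof}
The bound on $\rho$ is clear and the bound on $\RR$ is lemma \ref{OperatorBound}.

The operator $\mathcal J_y$ annihilates $y$ and has norm at most $|y|^2$. Thus a unit vector $v$ satisfies $|\mathcal J_yv|^2\leq|y|^2(|y|^2-\langle y,v\rangle^2)$. The right hand side has expectation $(n+2)(n-1)$, and lemma \ref{Averages} gives (b).

For symmetric $x$, equation \eqref{OnSymmetric} yields
\begin{align*}
|\langle(P-\Phi)x,x\rangle|=\Big|\sum_{i<j}K_{ij}(x_i-x_j)^2\Big|\leq n|x|^2.
\end{align*}
Now restrict to skew-symmetric matrices. The tensors $I\pm R$ have nonnegative sectional curvature and $3\RR_I+P_I=n+2$. Hence lemma \ref{Averages} implies $\|3\RR+P\|\leq n+2$. By \eqref{PhiOnSkew} we have $P-\Phi=\frac23P+\frac13(3\RR+P)$, which has norm at most $\frac23(n-1)+\frac13(n+2)=n$.
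\end{proof}

\begin{proposition}\label{NonnegativeBounds}
If $0\leq\sec\leq b$, then
\begin{align*}
r(R)\leq\max\{u(R),\lambda_{\max}(\RR)\}\quad\text{and}\quad3s(R)^2\leq b(n+2)\,u(R).
\end{align*}
\end{proposition}
\begin{proof}
Lemma \ref{Averages} shows that $\RR\geq-\frac13u(R)$. For symmetric $x$, equation \eqref{OnSymmetric} gives $|\langle\Phi x,x\rangle|\leq\langle Px,x\rangle\leq u(R)|x|^2$. Together with \eqref{PhiOnSkew} this proves the first inequality.

From $0\leq\mathcal J_y\leq b|y|^2$ we obtain $|\mathcal J_yv|^2\leq b|y|^2\langle\mathcal J_yv,v\rangle$. The right hand side has expectation $b(n+2)\langle\rho v,v\rangle$, so the second inequality follows from lemma \ref{Averages}.
\end{proof}

\section{A quadratic inequality for the Weitzenb\"ock operator}\label{SectionSquare}

For $F\in\T$ set
\begin{align*}
G_{ijkl}=\sum F_{iakb}F_{jbla}.
\end{align*}
The symmetries of $F$ imply $G_{ijkl}=G_{jilk}=G_{klij}$ and
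\begin{align}\label{GIsPhiSquared}
\sum G_{ijkl}x_{lj}=(\Phi^2x)_{ik}.
\end{align}

\begin{definition}\label{DefinitionSquare}
For $F\in\T$ define $\widetilde F\in\T$ by
\begin{align*}
\widetilde F_{ijkl}=\ &\frac12\sum\left(\rho_{ia}F_{ajkl}+\rho_{ja}F_{iakl}+\rho_{ka}F_{ijal}+\rho_{la}F_{ijka}\right)\\
&-\frac12\sum F_{ijab}F_{klab}-G_{ijkl}+G_{ijlk}.
\end{align*}
\end{definition}

For instance, $\widetilde I=nI$. In general $\widetilde F$ does not satisfy the Bianchi identity even if $F$ does, which is why we work on all of $\T$. In this section and the next, $\rho$, $\sigma$, $\RR$, $\Phi$ and $P$ without a subscript refer to $F$.

\begin{lemma}\label{RicciOfSquare}
We have $\rho_{\widetilde F}=\rho^2+\sigma$, and every skew-symmetric matrix $\alpha$ satisfies
\begin{align*}
\langle\RR_{\widetilde F}\alpha,\alpha\rangle=2\langle P\alpha,\RR\alpha\rangle-|\RR\alpha|^2-\sum G_{ijkl}\alpha_{ij}\alpha_{kl}.
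\end{align*}
\end{lemma}
\begin{proof}
Set $l=j$ in definition \ref{DefinitionSquare} and sum over $j$. The first line contributes $\rho^2+\Phi\rho$. The three terms in the second line contribute $-\sigma$, $-\Phi\rho$ and $2\sigma$, respectively. This proves the first formula. The second follows by contracting $\widetilde F_{ijkl}$ with $\frac12\alpha_{ij}\alpha_{kl}$.
\end{proof}

Consider the following operators on the exterior algebra:
\begin{align*}
T_i=\frac12\sum F_{ijkl}\,\eps_j\iota_l\iota_k,\qquad A_i=\sum\rho_{ik}\iota_k-T_i,\qquad B_i=T_i^{*}=\frac12\sum F_{ijkl}\,\eps_k\eps_l\iota_j.
\end{align*}

\begin{proposition}\label{SumOfSquares}
Every $F\in\T$ satisfies
\begin{align*}
Q(F)=\sum_i\eps_iA_i=\sum_i\iota_iB_i\quad\text{and}\quad Q(\widetilde F)=\sum_i\left(A_i^{*}A_i+B_i^{*}B_i\right).
\end{align*}
\end{proposition}
\begin{proof}
The identity $Q(F)=\sum\eps_iA_i$ is \eqref{DefinitionQ}. Moreover,
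\begin{align*}
\sum_i\iota_iB_i&=\frac12\sum F_{ijkl}\left(\delta_{ik}\eps_l-\delta_{il}\eps_k+\eps_k\eps_l\iota_i\right)\iota_j\\
&=\sum\rho_{lj}\,\eps_l\iota_j-\frac12\sum F_{klij}\,\eps_k\eps_l\iota_j\iota_i=Q(F).
\end{align*}

Let $H=\sum(A_i^{*}A_i+B_i^{*}B_i)$. Using the anticommutation relations, we write $H$ as a linear combination of monomials $\eps_{i_1}\cdots\eps_{i_m}\iota_{j_1}\cdots\iota_{j_m}$ with $m\leq3$. Terms with $m=3$ can only come from $T_i^{*}T_i+T_iT_i^{*}$. These cancel, since two monomials of length three anticommute up to terms of length at most four. Thus $H-Q(\widetilde F)$ only involves monomials with $m\leq2$.

Such an operator is zero as soon as it vanishes on $\Ext^0$, $\Ext^1$ and $\Ext^2$, because its restrictions to these spaces successively determine the coefficients with $m=0,1,2$. As $H$ and $Q(\widetilde F)$ are self-adjoint and preserve the degree, it suffices to compare their quadratic forms in these three degrees.

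Both operators vanish on $\Ext^0$. For $v\in\Ext^1$ we have $A_iv=(\rho v)_i$ and $B_iv=\frac12\sum F_{ijkl}v_j\,e^k\wedge e^l$. Hence
\begin{align*}
\langle Hv,v\rangle=|\rho v|^2+\langle\sigma v,v\rangle=\langle Q(\widetilde F)v,v\rangle
\end{align*}
by lemma \ref{RicciOfSquare}.

Finally let $\omega=\frac12\sum\alpha_{kl}\,e^k\wedge e^l$. Then $A_i\omega=\sum_j(\rho\alpha-\RR\alpha)_{ij}e^j$. Since $P\alpha$ is the skew-symmetric part of $\rho\alpha$,
\begin{align*}
\sum_i|A_i\omega|^2=\langle\rho^2\alpha,\alpha\rangle-2\langle P\alpha,\RR\alpha\rangle+|\RR\alpha|^2.
\end{align*}
Next, $B_i\omega=\frac12\sum t^i_{klm}\,e^k\wedge e^l\wedge e^m$, where $t^i_{klm}=\sum_jF_{ijkl}\alpha_{jm}$ is skew-symmetric in $k,l$. Therefore
\begin{align*}
\sum_i|B_i\omega|^2&=\frac16\sum_{i,k,l,m}\left(t^i_{klm}+t^i_{lmk}+t^i_{mkl}\right)^2=\frac12\sum_{i,k,l,m}(t^i_{klm})^2+\sum_{i,k,l,m}t^i_{klm}t^i_{lmk}\\
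&=\langle\sigma\alpha,\alpha\rangle+\sum F_{ijkl}F_{ihlm}\alpha_{jm}\alpha_{hk}=\langle\sigma\alpha,\alpha\rangle+\sum G_{jmkh}\alpha_{jm}\alpha_{kh}.
\end{align*}
In the last step we used $G_{jmkh}=\sum F_{jikl}F_{mlhi}=-\sum F_{ijkl}F_{ihlm}$. Adding the two formulas and applying lemma \ref{RicciOfSquare} and \eqref{QOnTwoForms}, we obtain
\begin{equation*}
\langle H\omega,\omega\rangle=\langle\rho_{\widetilde F}\,\alpha,\alpha\rangle-\langle\RR_{\widetilde F}\alpha,\alpha\rangle=\langle Q(\widetilde F)\omega,\omega\rangle.\qedhere
\end{equation*}
\end{proof}

For $1\leq p\leq n-1$ set
\begin{align*}
f_p(F)=\frac{n}{p(n-p)}\,\|Q_p(F)\|.
\end{align*}

\begin{corollary}\label{QuadraticInequality}
Every $F\in\T$ satisfies $f_p(F)^2\leq f_p(\widetilde F)$.
\end{corollary}
\begin{proof}
Let $\omega\in\Ext^p$ have unit length and let $q=\langle Q(F)\omega,\omega\rangle$. By proposition \ref{SumOfSquares},
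\begin{align*}
q=\sum_i\langle A_i\omega,\iota_i\omega\rangle=\sum_i\langle B_i\omega,\eps_i\omega\rangle.
\end{align*}
The Cauchy--Schwarz inequality and \eqref{Counting} give
\begin{align*}
\frac{n\,q^2}{p(n-p)}=\frac{q^2}{p}+\frac{q^2}{n-p}\leq\sum_i|A_i\omega|^2+\sum_i|B_i\omega|^2=\langle Q(\widetilde F)\omega,\omega\rangle.
\end{align*}
Multiply by $\frac{n}{p(n-p)}$ and maximize over $\omega$.
\end{proof}

\section{Estimating the Weitzenb\"ock operator}\label{SectionNorm}

We now bound $u(\widetilde F)$, $r(\widetilde F)$ and $s(\widetilde F)$. None of the constants in this section depends on $n$.

For a $3$-tensor $w$ and an operator $L$ on matrices, $L^{ab}w$ is obtained by applying $L$ to the $a$-th and $b$-th index of $w$. Similarly, $\rho^{[a]}w$ is obtained by applying the matrix $\rho$ to the $a$-th index. Note that $|L^{ab}w|\leq\|L\||w|$ and $|\rho^{[a]}w|\leq\|\rho\||w|$.

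\begin{lemma}\label{StructureOfSquare}
Let $F\in\T$ and $s=s(F)$.
\begin{enumerate}
\item $\|\RR_{\widetilde F}-(P\RR+\RR P-\RR^2)\|\leq2s^2$.
\item $\|\Phi_{\widetilde F}-(P\Phi+\Phi P-\Phi^2)\|\leq3s^2$.
\item For $v\in\R^n$ and $w=\iota_vF$,
\begin{align*}
\iota_v\widetilde F=\frac12\iota_{\rho v}F+\frac12\left(\rho^{[1]}+\rho^{[2]}+\rho^{[3]}\right)w-\left(\RR^{23}+\Phi^{12}+\Phi^{13}\right)w.
\end{align*}
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{Contraction} and the symmetries of $F$, contracting any one index of $F$ with one index of a matrix $x$ produces a $4$-tensor of norm at most $\sqrt2\,s|x|$.

(a) By the Cauchy--Schwarz inequality,
\begin{align*}
\Big|\sum G_{ijkl}\alpha_{ij}\alpha_{kl}\Big|=\Big|\sum_{a,b,j,k}\Big(\sum_iF_{iakb}\alpha_{ij}\Big)\Big(\sum_lF_{jbla}\alpha_{kl}\Big)\Big|\leq2s^2|\alpha|^2.
\end{align*}
Now use lemma \ref{RicciOfSquare}.

(b) The first line in definition \ref{DefinitionSquare} contributes $P\Phi+\Phi P$ to $\Phi_{\widetilde F}$. By \eqref{GIsPhiSquared}, the term $-G_{ijkl}$ contributes $-\Phi^2$. The contribution of the remaining two terms to $\langle\Phi_{\widetilde F}x,x\rangle$ is
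\begin{align*}
-\frac12\sum_{a,b,j,k}\Big(\sum_iF_{ijab}x_{ik}\Big)\Big(\sum_lF_{klab}x_{lj}\Big)+\sum_{a,b,k,l}\Big(\sum_iF_{ialb}x_{ik}\Big)\Big(\sum_jF_{jbka}x_{lj}\Big).
\end{align*}
Its absolute value is at most $s^2|x|^2+2s^2|x|^2$.

(c) Contract definition \ref{DefinitionSquare} with $v_i$. The first line gives the terms involving $\rho$. For the second line observe that
\begin{align*}
\frac12\sum v_iF_{ijab}F_{klab}&=\frac12\sum F_{klab}w_{jab}=(\RR^{23}w)_{jkl},\\
\sum v_iG_{ijkl}&=\sum F_{jbla}w_{akb}=(\Phi^{13}w)_{jkl},\\
\sum v_iG_{ijlk}&=-\sum F_{jbka}w_{abl}=-(\Phi^{12}w)_{jkl}.\qedhere
\end{align*}
\end{proof}

\begin{corollary}\label{Recursion}
If $u,r,s$ denote $u(F),r(F),s(F)$, then
\begin{align*}
u(\widetilde F)\leq u^2+s^2,\qquad r(\widetilde F)\leq2ur+r^2+3s^2,\qquad s(\widetilde F)\leq(2u+3r)s.
\end{align*}
\end{corollary}
\begin{proof}
The first inequality follows from lemma \ref{RicciOfSquare}. The second follows from lemma \ref{StructureOfSquare} (a) and (b), since $\|P\|\leq u$. For a unit vector $v$, part (c) and \eqref{Contraction} give
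\begin{align*}
|\iota_v\widetilde F|\leq\left(\frac12u+\frac32u+3r\right)\sqrt2\,s,
\end{align*}
which is the third inequality.
\end{proof}

Define a norm on $\T$ by
\begin{align*}
\nu(F)=u(F)+\frac54\,r(F)+\sqrt6\,s(F).
\end{align*}
The next proposition contains Theorem \ref{MainEstimate}.

\begin{proposition}\label{NormEstimate}
For every $F\in\T$ and $1\leq p\leq n-1$ we have $f_p(F)\leq\nu(F)$.
\end{proposition}
\begin{proof}
Corollary \ref{Recursion} and the inequality between arithmetic and geometric mean show that
\begin{align*}
\nu(F)^2-\nu(\widetilde F)\geq\frac{5}{16}r^2+\frac54s^2-\frac{\sqrt6}{2}rs\geq\left(\frac54-\frac{\sqrt6}{2}\right)rs\geq0.
\end{align*}
Since $\T$ is finite dimensional, there is a smallest constant $c$ such that $f_p\leq c\,\nu$ on $\T$. By corollary \ref{QuadraticInequality},
\begin{align*}
f_p(F)^2\leq f_p(\widetilde F)\leq c\,\nu(\widetilde F)\leq c\,\nu(F)^2
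\end{align*}
for all $F\in\T$. The minimality of $c$ implies $c\leq\sqrt c$, and thus $c\leq1$.
\end{proof}

\section{The Bochner technique under pinching assumptions}\label{SectionProofs}

In this section we prove Theorems \ref{MainPinching}--\ref{MainSphere}. To reach the pinching constant $1/2$, we carry out the first squaring with the sharper bounds of proposition \ref{TwoSidedBounds} and only then apply proposition \ref{NormEstimate}.

\begin{proposition}\label{BoundedCurvature}
If $F$ is an algebraic curvature tensor with $|\sec|\leq1$, then
\begin{align*}
\|Q_p(F)\|\leq3p(n-p)
\end{align*}
for $1\leq p\leq n-1$.
\end{proposition}
\begin{proof}
If $n\leq3$, then $p\in\{1,n-1\}$ and $Q_p(F)$ is the Ricci tensor, up to conjugation by the Hodge star. Thus we may assume $n\geq4$. Set $N=\sqrt{(n+2)(n-1)}\leq n+\frac12$ and $Z=P-\Phi$. Proposition \ref{TwoSidedBounds} states that
\begin{align*}
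\|P\|\leq\|\rho\|\leq n-1,\qquad\|\RR\|\leq\frac{2n-1}{3},\qquad\rho^2+3\sigma\leq N^2,\qquad\|Z\|\leq n.
\end{align*}
In particular, $3s(F)^2\leq N^2$. We estimate the three terms of $\nu(\widetilde F)$.

First, $\rho_{\widetilde F}=\frac23\rho^2+\frac13(\rho^2+3\sigma)$ and hence
\begin{align*}
u(\widetilde F)\leq\frac23(n-1)^2+\frac13N^2=n^2-n.
\end{align*}

Second, $P\Phi+\Phi P-\Phi^2=P^2-Z^2$ is the difference of two nonnegative operators of norm at most $n^2$, so it has norm at most $n^2$. Lemma \ref{StructureOfSquare} (a) and (b) yield
\begin{align*}
\|\RR_{\widetilde F}\|&\leq2(n-1)\cdot\frac{2n}{3}+\frac{4n^2}{9}+\frac23N^2\leq\frac{22}{9}n^2,\\
\|\Phi_{\widetilde F}\|&\leq n^2+N^2=2n^2+n-2\leq\frac{22}{9}n^2.
\end{align*}
Thus $r(\widetilde F)\leq\frac{22}{9}n^2$.

Third, let $v$ be a unit vector and $w=\iota_vF$. Since $P^{12}+P^{13}=\rho^{[1]}+\frac12(\rho^{[2]}+\rho^{[3]})$, lemma \ref{StructureOfSquare} (c) can be written as
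\begin{align*}
\iota_v\widetilde F=\frac12\iota_{\rho v}F+\left(Z^{12}+Z^{13}-\frac12\rho^{[1]}-\RR^{23}\right)w.
\end{align*}
By \eqref{Contraction} we have $|w|^2\leq\frac23N^2$ and
\begin{align*}
|\iota_{\rho v}F|^2=2\langle\sigma\rho v,\rho v\rangle\leq\frac23\langle\rho^2(N^2-\rho^2)v,v\rangle\leq\frac23\cdot\frac{N^4}{4}.
\end{align*}
Therefore
\begin{align*}
\sqrt3\,s(\widetilde F)&\leq N\left(\frac N4+2n+\frac{n-1}{2}+\frac{2n-1}{3}\right)\\
&\leq\left(n+\frac12\right)\left(\frac{41}{12}n-\frac{17}{24}\right)\leq\frac{41}{12}n^2+n.
\end{align*}

Altogether, for $n\geq4$,
\begin{align*}
\nu(\widetilde F)\leq\left(1+\frac{55}{18}+\frac{41\sqrt2}{12}\right)n^2+(\sqrt2-1)n\leq8.89\,n^2+0.42\,n\leq9n^2.
\end{align*}
Corollary \ref{QuadraticInequality} and proposition \ref{NormEstimate} give $f_p(F)^2\leq f_p(\widetilde F)\leq9n^2$, as claimed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MainPinching}]
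At a given point write $R=\frac12(\Kmax+\Kmin)I+F$. The sectional curvatures of $F$ have absolute value at most $\frac12(\Kmax-\Kmin)$. By proposition \ref{BoundedCurvature}, all eigenvalues of $Q_p(R)$ lie between the two numbers
\begin{equation*}
p(n-p)\left(\frac12(\Kmax+\Kmin)\pm\frac32(\Kmax-\Kmin)\right).\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{MainEigenvalue}]
We follow Gallot--Meyer \cite{GM}, who showed that every $k$-form satisfies
\begin{align*}
|\nabla\omega|^2\geq\frac{|d\omega|^2}{k+1}+\frac{|d^{*}\omega|^2}{n-k+1}.
\end{align*}
For $k\in\{p,n-p\}$ both denominators are at most $n-p+1$. If $\omega$ is an eigenform with eigenvalue $\mu$ and $\int_M|\omega|^2=1$, then Theorem \ref{MainPinching} implies
\begin{align*}
\mu=\int_M|\nabla\omega|^2+\langle Q_k(R)\omega,\omega\rangle\geq\frac{\mu}{n-p+1}+p(n-p)\kappa.
\end{align*}
This rearranges to $\mu\geq p(n-p+1)\kappa$.
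\end{proof}

\begin{proof}[Proof of Theorem \ref{MainSphere}]
On triples of nonnegative numbers consider
\begin{align*}
\Psi(u,r,s)=\left(u^2+s^2,\ 2ur+r^2+3s^2,\ (2u+3r)s\right),\qquad\ell(u,r,s)=u+\frac54r+\sqrt6s.
\end{align*}
The map $\Psi$ is continuous, nondecreasing in each variable and homogeneous of degree two. Its iterates satisfy $\ell(\Psi^j(0,\theta,0))=\frac54\theta^{2^j}$. Fix $j$ such that this number is less than $1$, and then choose $0<\eta\leq\theta$ such that
\begin{align*}
\ell\left(\Psi^j\left(\eta,\theta,\sqrt{\Lambda\eta}\right)\right)<1.
\end{align*}
These choices only depend on $\Lambda$ and $\theta$.

At a given point let $F=\kappa^{-1}R-I$. The sectional curvatures of $F$ lie in $[0,\Lambda]$, and we have $u(F)\leq\eta(n-1)$ and $\RR_F\leq\theta n$. Proposition \ref{NonnegativeBounds} shows that
\begin{align*}
u(F)\leq\eta n,\qquad r(F)\leq\theta n,\qquad s(F)\leq\sqrt{\Lambda\eta}\,n.
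\end{align*}
Set $F_0=F$ and $F_{i+1}=\widetilde{F_i}$. Corollary \ref{QuadraticInequality}, proposition \ref{NormEstimate} and corollary \ref{Recursion} give
\begin{align*}
f_p(F)^{2^j}\leq f_p(F_j)\leq\nu(F_j)\leq n^{2^j}\,\ell\left(\Psi^j\left(\eta,\theta,\sqrt{\Lambda\eta}\right)\right)<n^{2^j}.
\end{align*}
Hence $\|Q_p(F)\|<p(n-p)$, and $Q_p(R)=\kappa\left(p(n-p)+Q_p(F)\right)$ is positive definite. By the Bochner formula every harmonic $p$-form vanishes, so $b_p(M)=0$ by Hodge's theorem.
\end{proof}

\begin{proof}[Proof of the Corollary]
We may assume $\delta<1$ and normalize $\Kmin=1$. Set $\Lambda=1/\delta<4$ and pick $\theta$ with $\frac{\Lambda-1}{3}<\theta<1$. Take $\eta$ from Theorem \ref{MainSphere} and decrease it so that $\Lambda-1+\eta\leq3\theta$.

The tensor $F=R-I$ has nonnegative sectional curvature. Its largest sectional curvature $b$ therefore satisfies $b\leq u(F)\leq\eta n$, as well as $b\leq\Lambda-1$. Lemma \ref{OperatorBound} gives
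\begin{align*}
\RR_F\leq\frac{bn+b}{3}\leq\frac{\Lambda-1+\eta}{3}\,n\leq\theta n,
\end{align*}
and the pointwise argument in the proof of Theorem \ref{MainSphere} applies.
\end{proof}

The following examples concern the sharpness of the results and their relation to earlier criteria.

\begin{example}\label{ProjectiveExample}
Normalize the metrics on $\mathbb{CP}^m$ and $\mathbb{HP}^m$, $m\geq2$, so that $1\leq\sec\leq4$, and let $n$ be the real dimension. Parallel forms lie in the kernel of the Weitzenb\"ock operator.

The powers of the K\"ahler form of $\mathbb{CP}^m$ show that an estimate
\begin{align*}
Q_p(R)\geq p(n-p)\left(\Kmin-c\,(\Kmax-\Kmin)\right)
\end{align*}
requires $c\geq\frac13$ whenever $n$ and $p$ are even. Theorem \ref{MainPinching} provides $c=1$. Since $\Ric=n+2$, the same spaces show for large $m$ that the Corollary fails for $\delta=1/4$.

The space $\mathbb{HP}^m$ has $\Ric=n+8$ and $b_4=1$, and its curvature operator has the eigenvalues $0$, $4$ and $n$. Thus Theorem \ref{MainSphere} fails for $\theta=1$ and $\Lambda=4$, whatever the choice of $\eta>0$.
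\end{example}

For a skew-symmetric matrix $A$ consider the algebraic curvature tensor
\begin{align*}
(E_A)_{ijkl}=A_{ik}A_{jl}-A_{il}A_{jk}+2A_{ij}A_{kl}.
\end{align*}
Its sectional curvature on an orthonormal pair $v,w$ is $3\langle Av,w\rangle^2$, its Ricci tensor is $-3A^2$, and its curvature operator is $\alpha\mapsto A\alpha A^{T}+\langle A,\alpha\rangle A$.

\begin{example}\label{CliffordExample}
Fix $0<\delta<1$ and an integer $C\geq1$. Set $t=\frac{1-\delta}{3}$ and choose an integer $h$ with $th>C$. If $n$ is a large multiple of $2^h$, then $\R^n$ carries anticommuting orthogonal complex structures $J_1,\ldots,J_h$. Let
\begin{align*}
E=\sum_{a=1}^hE_{J_a},\qquad R=I-tE.
\end{align*}
For a unit vector $v$ the vectors $J_av$ are orthonormal, so $R$ has $\Kmin=\delta$ and $\Kmax=1$.

Each $J_a$ is an eigenvector of $\RR_E$ with eigenvalue $n+2-h$. The remaining eigenvalues of $\RR_E$ have nonnegative mean, because the trace is $\frac32hn$. It follows that the sum of the lowest $Cn$ eigenvalues of $\RR_R$ is at most $Cn-th(n+2-h)$, which is negative for large $n$. Moreover, $\scal=n(n-1-3th)$. Hence for large $n$ we have $\Kmin<\frac{\scal}{n(n+2)}$ and $\Kmax>\frac{\scal}{(n-1)(n-2)}$. So $R$ satisfies none of the criteria for all degrees recalled in the introduction, whereas Theorem \ref{MainPinching} applies if $\delta>\frac12$.
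\end{example}

\begin{example}\label{BlockExample}
Write $\R^n$ as an orthogonal sum of $n/4$ copies of $\R^4$. Let $J_a$ be an orthogonal complex structure on the $a$-th summand, extended by zero, and set
\begin{align*}
R=I+2\sum_aE_{J_a}.
\end{align*}
Then $1\leq\sec\leq7$ and $\Ric=n+5$. On the $2$-forms of each summand the curvature operator has the eigenvalues $11,3,3,3,-1,-1$, and all other eigenvalues are $1$. Thus for large $n$ the tensor $R$ satisfies the curvature assumptions of Theorem \ref{MainSphere} with $\kappa=1$, $\Lambda=7$ and $\theta=\frac12$.

The eigenvalue $-1$ belongs to the real and imaginary parts of the $(2,0)$-form of each summand, so $R$ has negative isotropic curvatures. Furthermore, the lowest $n/2$ eigenvalues of its curvature operator are negative, and $\Kmin=1<\frac{\scal}{n(n+2)}$.
\end{example}

\end{document}
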